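# A provably stable volume-law phase of translation-invariant tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional translation-invariant tensor networks have a volume-law phase that fills an open set in the space of all complex tensors. We construct a tensor of fixed bond dimension such that the following holds for every nearby tensor, along a sequence of widths $L$ whose successive ratios tend to one. Row-by-row contraction takes a random product state to a volume-law state in $O(L)$ steps, and a mixed row keeps extensive entropy for a time $e^{L^a}$. The transfer-matrix spectrum ends in a ring of width $e^{-L^a}$ that holds exponentially many eigenvalues, all with volume-law eigenvectors. The perturbation need not respect any symmetry or unitarity. Tensors near a product tensor are gapped and obey an area law, so the two regimes are separated by an entanglement transition.

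*Introduction—*A square tensor network can be contracted by evolving a row state under a transfer matrix and compressing it to a matrix-product state (MPS). This fails when the row becomes volume-law entangled. For random networks, the onset of that regime is described by statistical mechanics [2], and extensive entanglement has been proved in some ensembles [3]. A network made of one repeated tensor offers no disorder to average over.

Non-unitary volume laws without disorder are known in Gaussian [4,5] and Clifford [6] circuits, where they rely on that special structure. Wang, Garratt and Altman [1] recently studied an interacting example, the kicked Ising model in a complex field. Their numerics, for $L\le24$, indicate a volume-law phase along one line of parameters, with slow purification and a dense ring of leading eigenvalues. To our knowledge there has been no proof, for any tensor, that such a phase survives generic perturbations.

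Here we give such a proof. All three signatures of Ref. [1] hold at arbitrarily large $L$, and they are stable in every direction of tensor space. The tensor is engineered and has a very large bond dimension. We do not prove the claims of Ref. [1] for the kicked Ising model itself.

The closest constructions come from fault tolerance. Translation-invariant automata can protect quantum information in two dimensions [7], and can store one qubit for a time linear in $L$ in one dimension [8]. These results assume trace-preserving noise and a prepared initial state. Ref. [9] allows postselection, with position-dependent tensors. A uniform complex perturbation raises a different problem: it gives different free energies to any histories that can be told apart locally. The control of the error correction must therefore be hidden as well as the data. We combine self-simulation [10,11], secret-shared circuits [12–14] and codes of growing length [15,16], and we resum the perturbation with a convergent flow.

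*Setup—*Let $A$ be a four-leg tensor with vertical bond dimension $D$ and horizontal bond dimension $D_h$. Let $T$ be its transfer matrix on a periodic row of $L$ sites, with eigenvalues $e^{\rho_\alpha+i\phi_\alpha}$ and $\rho_0\ge\rho_1\ge\cdots$. We write $\|\cdot\|_1$ for the sum of absolute values of coefficients, and $\sigma(\psi)$ for the largest half-chain Schmidt coefficient of an unnormalized vector. The min-entropy
$$S_\infty(\psi)=-2\ln[\sigma(\psi)/\|\psi\|]$$
is a lower bound on the von Neumann entropy and on every Rényi entropy.

**Theorem 1.** There are a tensor $A_*$, constants $\epsilon,s,a,C>0$, and an infinite set $\mathcal L$ of even widths with gaps $O(L^{2/3})$, such that the following hold for every complex $A$ with $\|A-A_*\|_1<\epsilon$ and every large $L\in\mathcal L$. Call an eigenvalue *leading* if $\rho_0-\rho_\alpha\le e^{-L^a}$.

- **(a)** Let $\psi$ be a product of independent Haar-random site states. With probability at least $1-e^{-L/2}$, $S_\infty(T^t\psi)\ge sL$ at all times $t\le e^{L^a}$ for which $\mathrm{dist}(2t,L\mathbb Z)\ge L/8$ or $t\ge L^C$.
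- **(b)** Every right eigenvector with a leading eigenvalue has $S_\infty\ge sL$.
- **(c)** For $L/16\le t\le e^{L^a}$, the state proportional to $T^t(T^t)^\dagger$ has min-entropy at least $sL$.
- **(d)** Every interval of phases $\phi$ of length $1/L$ contains at least $e^{sL}$ leading eigenvalues, counted with algebraic multiplicity.

**Theorem 2.** For all $A$ sufficiently close to a product tensor $A_\circ=e_0^{\otimes4}$, we have $\rho_0-\rho_1\ge1$, and the von Neumann entropy of the dominant right eigenvector is bounded uniformly in $L$.

Theorem 2 follows from standard methods. Together the theorems show that every continuous path from $A_*$ to $A_\circ$ begins in a gapless volume-law phase and ends in a gapped area-law phase.

A vertical bond of $A_*$ carries two registers of $m$ *data* qubits and a *control* register of dimension $d=m^{O(1)}$. Thus $D=4^md$, where $m$ is a large constant. The control is a classical probabilistic automaton that may abort and that applies Pauli operators to the data. After each step a unitary $\mathsf U$ shifts one half of the system to the right and the other half to the left.

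We expand row operators in control configurations $c$ and Pauli strings $P$, and define
$$K=\sum k_{c'cP}\,|c'\rangle\langle c|\otimes P,\qquad |K|=\max_c\sum_{c',P}|k_{c'cP}|.$$
This norm is submultiplicative, and the operator norm obeys $\|K\|\le d^L|K|$. Below, $\kappa$ denotes a constant of size $O(\ln m)$ that may change from line to line.

**Proposition 3.** Under the hypotheses of Theorem 1 there are $\lambda\ne0$, an integer $M\ge2^{31mL/16}$, and integers $t_0$, $\tau\ge4\pi L$ and $g\ge L\tau$, the last three polynomially bounded in $L$, with the following properties. Put $\hat T=T/\lambda$ and $\delta=e^{-L^{3a}}$, and let $t_1$ be the least multiple of $\tau$ above $e^{L^{2a}}$. Then
$$|\mathsf U^{-t}\hat T^t|\le e^{4L+\delta Lt}\qquad(t\ge L/16),\tag{1}$$
$$\hat T^t=\sum_iw_i\,|c_i'\rangle\langle c_i|\otimes\Pi_iV_i+E\qquad(t_0\le t\le t_1),\tag{2}$$
$$\operatorname{tr}\hat T^t=gM\,\mathbf 1_{\tau|t}+o(M)\qquad(t_0\le t\le2t_1).\tag{3}$$
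In Eq. (2), $\sum_i|w_i|\le e^{\kappa L}$, $\|E\|\le e^{-L^2/2}$, and each $V_i$ is unitary. Each $\Pi_i$ is a rank-$M$ projector, and every unit vector in its range has $\sigma\le2^{-mL/140}$.

Two consequences will be used repeatedly. By Eq. (1), the eigenvalues $z_\alpha$ of $\hat T$ satisfy $|z_\alpha|\le e^{\delta L}$. For $2t\le t_1$ this gives $|z_\alpha|^{2t}\ge|z_\alpha|^{t_1}/2$. Schur's inequality and Eq. (3) then bound the Hilbert–Schmidt norm and the spectral radius:
$$\|\hat T^t\|_2^2\ge\sum_\alpha|z_\alpha|^{2t}\ge M,\qquad \max_\alpha|z_\alpha|\ge D^{-L/t_1}.\tag{4}$$

We now derive Theorem 1 from the proposition, with $s=m/200$. Theorem 2 is proved in the End Matter. The Supplemental Material constructs $A_*$ and proves Proposition 3.

*Entanglement transitions—*We first bound the norm of the evolved state from below. For a Haar-random $\chi\in\mathbb C^D$ and $Q\ge0$, convexity of $u^{-1/2}$ gives
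$$\mathbb E\langle\chi|Q|\chi\rangle^{-1/2}\le(\operatorname{tr}Q)^{-1/2}\,\mathbb E|\chi_1|^{-1}\le(\pi D/\operatorname{tr}Q)^{1/2}.$$
Apply this to one site at a time, and use Eq. (4) and Markov's inequality. With probability at least $1-e^{-L}$,
$$\|\hat T^t\psi\|\ge e^{-\kappa L}\sqrt{M/D^L}\ge e^{-\kappa L}2^{-mL/32}.\tag{5}$$

Next we bound $\sigma$, which is a norm. Write $\psi=\sum_c|c\rangle\otimes\psi_c$. Each $\psi_c$ is a product of site vectors of norm at most one, with independent Haar-random directions. The shift $\mathsf U^t$ places the two data registers of $2\,\mathrm{dist}(2t,L\mathbb Z)$ sites on opposite sides of the cut. Each such site has mean purity at most $2^{1-m}$, so it contributes a factor at most $2^{(1-m)/4}$ to $\mathbb E\sigma$. Pauli strings do not change $\sigma$. When $\mathrm{dist}(2t,L\mathbb Z)\ge L/8$, Eq. (1) therefore gives
$$\mathbb E\,\sigma(\hat T^t\psi)\le e^{\kappa L}2^{-mL/16}.$$
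For $t\ge t_0$ we use Eq. (2) instead. Since $\mathbb E\|\Pi_iV_i\psi_c\|^2=M/D^L$,
$$\mathbb E\,\sigma(\hat T^t\psi)\le e^{\kappa L}2^{-mL/140}\sqrt{M/D^L}+e^{-L^2/2}.$$
In both cases, Markov's inequality and Eq. (5) give $S_\infty\ge(m\ln2/70-\kappa)L$ with probability at least $1-2e^{-L}$. For large $m$ this exceeds $sL$. A union bound over times proves (a).

For (b), let $r$ be a unit eigenvector with a leading eigenvalue $z$. By Eq. (4), $|z|^{t_0}\ge1/2$. Equation (2) gives
$$\sigma(r)\le2\sigma(\hat T^{t_0}r)\le e^{\kappa L}2^{-mL/140},$$
which proves (b).

An MPS of bond dimension $\chi$ has fidelity at most $\chi^2e^{-sL}$ with any of these states. Boundary-MPS contraction thus needs an exponentially large bond dimension after only $\lceil L/16\rceil$ rows.

*Purification transitions—*Following Ref. [17], start from a maximally mixed row. At time $t$ the largest eigenvalue of its density matrix is $\|\hat T^t\|^2/\|\hat T^t\|_2^2$. By Eqs. (1) and (4) this is at most $e^{\kappa L}/M$, which proves (c). In the phase of Theorem 2 the row instead converges to the dominant eigenvector, at an asymptotic rate of at least one per step.

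*Spectral gap transitions—*To locate the eigenvalues, fix a $\tau$th root of unity $\omega$ and consider the polynomial
$$p(z)=(z\bar\omega)^{t_1}\left(\frac{1+z\bar\omega}{2}\right)^{L^2\tau^2}.$$
The absolute values of its coefficients sum to one. On the spectrum of $\hat T$ we have $|p|\le2$. Moreover, $|p|\le2e^{-L^2}$ outside the region
$$|z|\ge e^{-L^2/t_1},\qquad|\arg(z\bar\omega)|\le\pi/\tau.$$
Since $\tau\mathbf 1_{\tau|t}$ is the sum of the $t$th powers of the $\tau$th roots of unity, Eq. (3) gives
$$\operatorname{tr}p(\hat T)=(gM/\tau)(1+o(1)).$$
Eigenvalues outside the region contribute at most $2D^Le^{-L^2}$, so at least $M$ lie inside it. These are leading, because $\delta L+L^2/t_1\le e^{-L^a}$. Every arc of length $4\pi/\tau\le1/L$ contains one such angular window, which proves (d).

*Discussion—*Volume-law entanglement, slow purification and a dense spectral ring can persist together under every small change of a translation-invariant tensor. They therefore define a phase that needs no randomness, symmetry or free-particle structure.

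The result has limits. The bond dimensions are very large, and $\epsilon$ and $a$ are very small. The time scale is a stretched exponential, whereas the numerics of Ref. [1] suggest an exponential one. The widths obey a commensurability condition. We do not determine whether the two phases meet at a single critical point, and we prove an obstruction to MPS contraction rather than hardness for all algorithms.

Our ring comes from a protected code space, and we make no claim that it has the random-matrix edge profile reported in Ref. [1]. Whether that chaotic mechanism can be proved stable at bond dimension two remains open.

## End Matter

*Area-law phase—*Write $A=A_\circ+B$ and expand in $B$. Kennedy and Rychkov [18] treat this regime by tensor renormalization; we use a cluster expansion.

Any closed network of $A$ and $\bar A$ tensors, possibly with $e_0$ boundary legs, becomes a hard-core gas of connected sets $X$ of $B$ sites. The activities are at most $\|B\|_1^{|X|}$. For small $\|B\|_1$, the Kotecký–Preiss theorem [19] expresses the logarithm of the network as a sum over clusters. The clusters through a given site with size at least $n$ have total absolute weight at most $e^{-n}$.

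On an $L\times t$ torus, the clusters that do not wind in time contribute a term linear in $t$. Hence
$$\operatorname{tr}T^t=e^{\varphi t}[1+O(Lte^{-t})]$$
for some $\varphi$. The poles of the generating function of these traces show that $e^\varphi$ is a simple eigenvalue and that $\rho_0-\rho_1\ge1$. Likewise $\langle e_0^{\otimes L}|T^t|e_0^{\otimes L}\rangle=e^{\varphi t+O(L)}$. The direction of $\psi=T^te_0^{\otimes L}$ therefore converges to the dominant eigenvector.

Define $\psi_n$ by projecting onto $e_0$ every horizontal bond that lies under one of the two entanglement cuts at depth greater than $n$. Its Schmidt rank is at most $D_h^{2n}$. Consider
$$\ln\frac{\langle\psi|\psi_n\rangle\langle\psi_n|\psi\rangle}{\langle\psi|\psi\rangle\langle\psi_n|\psi_n\rangle}.$$
A cluster cancels here unless it contains a projected bond in both the bra and the ket. Such a cluster is at least as large as the depth of either bond, so the logarithm is $O(e^{-n})$.

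The Schmidt weight beyond rank $D_h^{2n}$ is thus $O(e^{-n})$, uniformly in $L$ and $t$. Summing over $n$ bounds the entropy and proves Theorem 2. ∎

## Supplemental Material

### SM1. A self-simulating automaton

**Circuits.** We use classical circuits with the gates NAND, COPY, DROP, COIN, TEST and KICK. COIN outputs a fair random bit. TEST *aborts*, giving weight zero, unless its input is 0. KICK applies $P^u$ to the data, where $u$ is its input and $P$ is a fixed product of $X$'s or of $Z$'s.

For given input and output bits, a circuit defines an operator on the data. It is the sum over coin outcomes of the probability times the ordered product of kicks. Kicks never influence bits, so the fault-free identities below also hold for the probabilities alone.

**Data code.** Let $b$ be a multiple of 10, $N=2^b$, $q=N^{1/10}$, and $\iota\in\{0,1\}$. A block has $N+\iota$ columns of labelled qubits. The qubits with a common label in the first $N$ columns form a *lane*, indexed by subsets $x\subseteq\{1,\dots,b\}$. In each lane put
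$$X_S=\prod_{x\supseteq S}X_x,\qquad Z_S=\prod_{x\subseteq S}Z_x.$$
Then $X_S$ and $Z_{S'}$ anticommute exactly when $S=S'$. The stabilizers are the $X_S$ with $|S|\le b/10$ and the $Z_S$ with $|S|\ge9b/10$. The intermediate sets $S$ label the logical qubits.

This is a quantum Reed–Muller code [20] with distance $2q$ and at most $2\sqrt N$ stabilizer generators. If $\iota=1$, each qubit of the extra column is stabilized by $Z$. Let $\Pi$ be the projector onto the code space.

**Compiler.** Take a circuit $\mathcal C$ whose kicks are logical operators $X_S$ or $Z_S$. We compile it in two steps, adapting Refs. [12–14].

*Step 1 (hiding).* Represent each bit by $q$ shares whose sum mod 2 is that bit. A *refresh round* adds a fresh coin to shares $i$ and $i+1$, for each $i$. Put a string of $q$ refresh rounds on every wire. The gates are replaced as follows.

- COPY and DROP act share by share, and COIN draws $q$ coins.
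- TEST adds the shares and tests the sum.
- NAND forms the $q^2$ products of shares and negates one. It refreshes this $q^2$-fold sharing $q$ times, then adds the shares in $q$ groups of $q$.
- KICK applies $P^{u_i}$ for each share $u_i$ in turn, one qubit at a time.

A *projection round* draws, for each stabilizer generator, one unshared coin that controls a kick by that generator. It implements $\Pi$. Put a string of $q$ projection rounds before each share's kick and after the last one.

*Step 2 (replication).* Replace each wire by $q$ replicas. Replace each gate by a gadget that first tests, on copies, that the replicas of each input agree, and then applies the gate to each replica. A coin is drawn once and copied to all replicas. A kick is performed by the first replica only.

Call the result $\hat{\mathcal C}$. The map Enc shares each bit uniformly, replicates the shares, and applies the encoding isometry to the data. The map Dec aborts unless the replicas agree, adds the shares, and applies the adjoint isometry. Thus $\mathrm{Dec}\,\mathrm{Enc}=1$.

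A *wire fault* inserts some $|u\rangle\langle u'|$ on a wire. A *data fault* applies a Pauli string to one column.

**Lemma S1.** Without faults, $\hat{\mathcal C}=\mathrm{Enc}\,\mathcal C\,\mathrm{Dec}$. With any set $F$ of $r<q/4$ faults,
$$\mathrm{Dec}\,\hat{\mathcal C}_F\,\mathrm{Enc}=c(F)\,\mathcal C$$
for a scalar $c(F)$. Both statements also hold for circuits acting on several blocks.

*Proof.* The first statement holds because inputs are checked, outputs are uniformly refreshed, and logical kicks commute with $\Pi$. For the second, call it a *probe* when the weight is multiplied by a function of the value on one wire. We remove the faults in three stages.

(i) *Wire faults become probes.* Some replica has no fault, and it performs a correct run of the Step-1 circuit. Its coins are at most shifted by constants, so they remain fair. Let $y$ list its values on the at most $3r$ wires attached to faulty gadgets.

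In a run that does not abort, the replicas agree at every fault-free gadget and at Dec, so they carry the correct values there. All values inside faulty gadgets are then functions of $y$. Conversely, feed the correct values to the faulty gadgets. Suppose that they do not abort, and that all replicas agree on the wires they pass to fault-free gadgets or to Dec. Then, by induction in time, the fault-free gadgets behave correctly. This condition depends only on $y$.

A wrong kick is the correct kick times a data fault. Summing over $y$, we obtain a linear combination of Step-1 circuits, each with at most $3r$ probes and $r$ data faults.

(ii) *Data faults become probes.* Assign each wire to the gate that produces it. Since $4r<q$, every string of projection rounds contains a round with no probe and no data fault. That round equals $\Pi$.

Between two consecutive such rounds there is at most one share's kick $P^{u_i}$. Commute the data faults to the end of this segment. This produces signs that depend on $u_i$ and on the unshared coins. The combined fault $e$ has weight at most $r$ in each lane, so $\Pi e\Pi\propto\Pi$. Stabilizer kicks act trivially on $\Pi$.

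After averaging over the unshared coins, the segment is a scalar times $(\pm1)^{u_i}P^{u_i}\Pi$. The data faults have been replaced by at most $r$ further probes.

(iii) *Probes give scalars.* Fewer than $q$ probes remain, so every refresh string contains an unprobed round. Such a round outputs a uniform sharing that depends only on the shared bit. Cutting at these rounds divides the circuit into pieces, each containing at most one gate or half of a NAND.

Consider a piece other than a TEST. Each of its wires depends only on refresh coins and on at most a fraction $1/q$ of the shares of each input. For COIN, read "output" in place of "input". The probes therefore miss at least one share of each input, and their joint distribution is independent of the logical values. The piece is a scalar times its ideal action.

A TEST piece vanishes unless its only input is 0, so it too is a multiple of the ideal gate. ∎

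**Automaton.** Fix a large multiple $b_0$ of 10, and put $m=2^{b_0}$. At level $k\ge0$ set
$$b_k=2^kb_0,\quad N_k=2^{b_k},\quad q_k=N_k^{1/10},\quad W_k=N_k+\iota,\quad H_k=N_k^{14}+\iota.$$
A level-0 cell has $m$ data qubits. The data of a level-$(k+1)$ cell are the logical qubits of $W_k$ level-$k$ cells. Level-$k$ qubits thus have labels $(j,S_0,\dots,S_{k-1})$ of $b_k$ bits, with $j\le m$. Level $k$ loses at most a fraction $3N_k^{-1/2}$ of the qubits, so the overall rate exceeds $63/64$ for large $b_0$.

A cell also holds one work bit and an *address* $(\mu,x,y)$, with $y\in\mathbb Z_{H_k}$. The mode $\mu$ is either *run*, with $x\in\mathbb Z_{W_k}$, or *stop*$_n$, with $x\in\mathbb Z_n$ and $n$ even, $4\le n\le N_k^6$. In one step the cell does the following.

1. It looks up an instruction, determined by its address.
2. It sends each neighbour its address and one bit. The bit is its work bit if so instructed, and 0 otherwise.
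3. It aborts if its address is invalid or its neighbours' addresses are not $(\mu,x\mp1,y)$.
4. It executes the instruction and increments $y$.

This rule defines a tensor $A_k$, whose horizontal legs carry the messages. The instructions spell out a program on the work bits. Gates are executed one at a time, by swapping their operands into place and back. Each program first clears its unused work bits and is padded with idle steps. We drop the subscript $k$ on $N$ and $q$ while describing the two programs.

The *stop*$_n$ program acts on the qubits whose label has $j\le m/64$. For each such label and each $x<n/2$, it projects the qubits in cells $x$ and $x+n/2$ onto a Bell state, using coin-controlled kicks $XX$ and $ZZ$. This produces antipodal pairs like those of Ref. [21]. The program then aborts with probability $\eta_k=N^{-7}$ and clears all work bits. It takes $O(N^{13})$ steps.

The *run* program is the compiled version of a circuit for the rule $A_{k+1}$. Its messages are swapped across the block boundaries.

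This definition refers to itself, and we resolve it as in Ref. [11]. Let a Turing machine $\pi$ compute the instruction, the expected neighbour addresses and the next address from $(b_0,k,\iota,\mu,x,y)$. The circuit for $A_{k+1}$ consists of three parts:

- a simulation of $\pi$ for $q$ steps on $q$ tape cells;
- the address comparisons and the operation on the work bit;
- a loop over the $N^2$ labels that kicks the qubit named by the instruction.

After compilation this circuit has width $O(q^3)<N$ and $O(N^6)$ gates. With routing it takes $O(N^7)<H_k$ steps.

Both programs are loops of bounded nesting depth with known ranges. Given the transition table of $\pi$, the instruction at $(x,y)$ is therefore found in time $\mathrm{poly}(b_k)$, by division of $y$ into loop indices. This only writes down a gate of the simulation and never runs it. Kleene's recursion theorem supplies a machine $\pi$ that does this with its own table. For large $b_0$, $\mathrm{poly}(b_{k+1})\le q_k$ for all $k$, so every simulation finishes.

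Lemma S1 now gives the exact identity
$$\text{a }W_k\times H_k\text{ run block of }A_k=\mathrm{Enc}\,A_{k+1}\,\mathrm{Dec}.\tag{S1}$$
Here Enc also writes the level-$k$ addresses and the unused zeros. Dec checks those addresses and ignores the unused bits. A level-$k$ cell covers $L_k\times\tau_k$ sites, where $L_k=\prod_{j<k}W_j$ and $\tau_k=\prod_{j<k}H_j$.

**Reference tensor.** Let $T^{(\iota)}$ be the transfer matrix of $A_0$ for $\iota=0,1$, and put
$$T_*=\mathsf U\,(T^{(0)}\otimes T^{(1)}).$$
The unitary $\mathsf U$ shifts the two copies by $+1$ and $-1$. Routing the shifts through the horizontal bonds gives a single tensor $A_*$. The lengths $L_k$ and $\tau_k$ are powers of two for $\iota=0$ and are odd for $\iota=1$.

### SM2. Faults inside a box

A *fault* replaces $A_*$ at one site by a basis tensor, which fixes every control leg and applies a Pauli string to each data line. Faults span the whole tensor space. A *pattern* $F$ is a set of $|F|$ faults at distinct sites.

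Fix any region, any pattern and any control inputs. The control histories then have nonnegative weights of total at most one, and each history applies Pauli strings to the data.

**Lemma S2.** There is $\gamma\ge10$ such that the following holds for all large $\nu$, with $\ell=10\lceil(3\nu/2)^\gamma\rceil$. Let $F$ have at most $3\nu^2$ faults, all in the central square of side $\ell/10$ of an $\ell\times\ell$ box $R$. Then there exist

- an average $\bar F$ of translates of $F$ inside $R$,
- a number $\bar c$ with $|\bar c|\le2$, and
- a linear combination $G$ of patterns in $R$ with $\|G\|_1\le e^{-3\ell}$,

such that $\bar F-\bar c\,\emptyset-G$ gives the zero tensor on $R$.

*Proof.* Consider one copy in its co-moving coordinates. There $R$ contains a square of side $\ell/2$ around $F$, and $F$ alters at most $n=6\nu^2$ sites. Choose the least $k$ with $q_k>500n^2$. Then $N_k$ is polynomial in $\nu$. For large $\gamma$, all program periods of levels $j\le k$ (measured in sites), the product of any four of them, and all $1/\eta_j$ are below $\ell^{1/10}$.

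*Coarse-graining.* Cover the altered sites by rectangular *holes*, inside which the tensor is arbitrary. Replace holes that overlap or touch, even at a corner, by their bounding rectangle until none do. This never increases the sum of their widths or of their heights.

The complement of the holes is now connected. In a nonzero history its addresses therefore have a single mode and a single offset. Split the sum over histories accordingly.

If the mode is run, enlarge the holes to unions of blocks and apply Eq. (S1) to all other complete blocks. Encoders and decoders between such blocks cancel. Those facing a hole are absorbed into it. Those facing outward join the incomplete blocks in a frame that does not depend on $F$. We obtain a level-1 network with at most $n$ holes.

Repeat this until a stop mode occurs or the mode at level $k$ has been fixed. A hole of width $w$ acquires width at most $w/2+2$ at each step. The summed widths thus stay below $4n$, and so do the summed heights. The holes move by only $O(\ell^{1/10})$ sites, so they stay far from the frame. We call the resulting sequence of modes and offsets the *phase* $\theta$ of the history.

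*Run phases.* Suppose all modes up to level $k$ are run. The holes contain at most $16n^2$ level-$k$ cells. Expand their tensors in basis tensors. Each such basis tensor is, up to a scalar, the ideal instruction with at most six wire faults and one data fault. In total there are fewer than $q_k/4$ faults.

Enclose the holes in a rectangle of complete blocks. The surrounding fault-free blocks supply Enc and Dec on its legs. By Lemma S1, the contribution of $\theta$ is $c(F,\theta)$ times its fault-free contribution. The construction commutes with translations, so $c$ depends only on the position of $F$ relative to $\theta$.

The run phases of one copy form the group $\mathbb Z_{L_{k+1}}\times\mathbb Z_{\tau_{k+1}}$. The groups of the two copies have coprime orders. By the Chinese remainder theorem, translations act transitively on pairs of run phases. Let $\bar F$ be the average of $F$ over a common period in each direction. It multiplies every pair of run phases by the same number $\bar c$.

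*Stop phases.* There are at most $\ell$ phases ending in a stop mode. For each, $R$ contains a fault-free rectangle of area at least $\ell^2/100$ made of complete stop periods. For fixed inputs, each period survives with probability at most $1-\eta_j$. The rectangle thus has weight at most $\exp(-\ell^{1.7}/100)$. Summing over the control values on its boundary and on that of $R$ costs a factor $e^{O(\ell)}$.

The tensor of $\bar F-\bar c\,\emptyset$ receives contributions only from histories in which some copy is in a stop phase. Its coefficients in the basis tensors of $R$ therefore have absolute sum at most $(1+|\bar c|)e^{-4\ell}$. Each basis tensor of $R$ is produced by a pattern that is faulty at every site. This defines $G$.

*Bound on $\bar c$.* In each copy, embed $R$ in one very high-level cell whose instruction is idle. Feed that cell valid encoded inputs, decode its outputs, and take a diagonal matrix element on the data. By Eq. (S1) this linear functional equals 1 on the empty pattern, and it has modulus at most 1 on every pattern. Hence $|\bar c|\le1+\|G\|_1$. This gives $|\bar c|\le2$ and $\|G\|_1\le e^{-3\ell}$. ∎

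### SM3. Resumming the perturbation

Let $\mathcal A(F)$ be the operator $T_*^t$ with the pattern $F$ inserted.

**Lemma S3.** There are $\epsilon,a>0$ such that, for $\|A-A_*\|_1<\epsilon$ and large $L$, the following holds. There is $f$, independent of $t$ and with $|f|\le1$, such that for all $t\ge L/16$
$$\operatorname{tr}T^t=e^{fLt}\sum_Fw_F\operatorname{tr}\mathcal A(F),\qquad w_\emptyset=1,\quad\sum_F|w_F|e^{|F|/L}\le e^{\delta Lt},\tag{S2}$$
$$T^t=e^{fL(t+1)}\sum_Fw'_F\,\mathcal A(F),\qquad\sum_F|w'_F|e^{|F|/L}\le e^{2L+\delta L(t+1)}.\tag{S3}$$

The proof removes the perturbation scale by scale, in the spirit of stability proofs for topological order [22].

*Proof.* Work on the $L\times t$ torus $\Lambda$. Patterns form a commutative algebra, in which the product is the union for disjoint patterns and zero otherwise. Extend $Z(F)=\operatorname{tr}\mathcal A(F)$ linearly. If $B_x$ denotes $A-A_*$ at site $x$, then $B_x^2=0$, and so
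$$\operatorname{tr}T^t=Z(e^\Phi),\qquad\Phi=\sum_xB_x.$$

Attach a formal *order* $n$ to each term through a variable $\zeta$, which is set to 1 inside $Z$. Use the submultiplicative norms
$$\Big\|\sum u_{nF}\,\zeta^nF\Big\|_\beta=\sum|u_{nF}|e^{\beta n}.$$
For $\Phi$ with its constant term removed, put $\Psi(\beta)=\partial_\beta\|\Phi\|_\beta/|\Lambda|$.

Let $\nu_j=(3/2)^j\nu_0$, with $\nu_0$ a large integer, and let $\ell_j$ be the corresponding box side in Lemma S2. Put $\beta_0=2$ and $\beta_{j+1}=\beta_j-2\nu_j^{-1/2}$, so that all $\beta_j\ge1$. At the start of stage $j$ we require:

1. $\Phi$ is translation invariant and has only orders $n\ge\nu_j$.
2. A pattern of order $n$ has at most $n\min(n,\ell_j)$ faults and fits in a square of side $n^\gamma$.
3. $\Psi(\beta_j)\le1$.

Giving the initial perturbation order $\nu_0$ meets these conditions when $\epsilon$ is small.

*One stage.* Drop the index $j$. Write the terms with $n<3\nu/2$ as the sum of all translates of $\sum h_{nF}\zeta^nF$, with each $F$ centred in a box $R$. Using Lemma S2 for each $F$, define
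$$\mathcal N=\sum h_{nF}\,(\zeta^n\bar F-\zeta^n\bar c-\zeta^\ell G).$$
Let $\mathcal N_x$ and $R_x$ be the translates of $\mathcal N$ and $R$. Then $Z(\mathcal N_xu)=0$ whenever $u$ has no fault in $R_x$.

Let $\Phi_x$ be the part of $\Phi$ whose patterns meet $R_x$. For $0\le\xi\le1$, solve
$$\partial_\xi\Phi=-\sum_x\mathcal N_x\,e^{-\Phi_x}.\tag{S4}$$
This system is triangular in the order, so it has a unique formal solution. It conserves $Z(e^\Phi)$, because
$$\partial_\xi e^\Phi=-\sum_x\mathcal N_x\,e^{\Phi-\Phi_x}$$
and $\Phi-\Phi_x$ has no fault in $R_x$. The bounds below justify setting $\zeta=1$.

Terms containing $G$ or a factor of $\Phi_x$ have order at least $2\nu$. At $\xi=1$ the orders below $3\nu/2$ have therefore cancelled, leaving the constant $|\Lambda|\sum h_{nF}\bar c$. We move this constant into $f|\Lambda|$. This restores condition 1.

Condition 2 is preserved. The function $n\min(n,\ell)$ is superadditive, and $G$ has order $\ell$ and at most $\ell^2$ faults. A new term made from a box and patterns of total order $n'\ge\nu$ fits in a square of side
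$$\ell+n'^\gamma\le(\nu+n')^\gamma,$$
where we used $\gamma\ge10$.

For condition 3, follow the flow along $\beta(\xi)=\beta_j-(1+\xi)\nu^{-1/2}$. Put $\varepsilon=e^{-\sqrt\nu}$. By conditions 1 and 3, initially $\Psi\le\varepsilon$, and throughout
$$\|\mathcal N\|_\beta\le\partial_\beta\|\mathcal N\|_\beta\le4\varepsilon.$$
A pattern of order $n$ meets at most $\ell^3n$ boxes, so $\|\Phi_x\|_\beta\le\ell^3\Psi$ order by order. Equation (S4) then gives
$$\frac{d\Psi}{d\xi}\le e^{\ell^3\Psi}\,\partial_\beta\|\mathcal N\|_\beta+\Big(\ell^3\|\mathcal N\|_\beta\,e^{\ell^3\Psi}-\nu^{-1/2}\Big)\partial_\beta\Psi.$$
This holds for every truncation to finitely many orders. For large $\nu_0$ we have $12\ell^3\varepsilon\le\nu^{-1/2}$. As long as $\ell^3\Psi\le1$, the bracket is nonpositive and so $\Psi\le(1+4e)\varepsilon<12\varepsilon$. This bound therefore persists up to $\xi=1$, and condition 3 follows.

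*Trace formula.* Perform all stages with $\ell_j\le L/32$. The extracted constants involve only terms too small to wrap around the torus, so $f$ does not depend on $t$. Also $|f|\le\sum_j2e^{-\sqrt{\nu_j}}\le1$.

The remaining orders are at least a constant times $L^{1/\gamma}$. Choosing $3a<1/\gamma$ gives $\|\Phi\|_{1/2}\le\delta|\Lambda|$. Condition 2 gives $|F|/L\le n/2$. Expanding $e^\Phi$ yields Eq. (S2).

*Operator formula.* Take a torus of height $t+1$, and let $F_0$ be a pattern that fills one row. Such rows span all row operators, so the numbers $Z(F_0e^\Phi)$ determine $T^t$. Starting from $O=\zeta^LF_0$, evolve
$$\partial_\xi O=\sum_x\mathcal N_x\,e^{-\Phi_x}O_x,$$
where $O_x$ is the part of $O$ that meets $R_x$. This conserves $Z(Oe^\Phi)$, since
$$\partial_\xi(Oe^\Phi)=-\sum_x\mathcal N_x\,(O-O_x)\,e^{\Phi-\Phi_x}.$$
Patterns of order $n$ in $O$ again have at most $n\ell$ faults. Hence
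$$\partial_\xi\|O\|_\beta\le4e\varepsilon\ell^3\,\partial_\beta\|O\|_\beta,$$
and $\|O\|_{\beta(\xi)}$ never exceeds its initial value $e^{2L}$.

Finally, $O=F_0u$, where $u$ lives on the other $t$ rows and does not depend on which faults make up $F_0$. Expanding $ue^\Phi$ on those rows gives Eq. (S3). ∎

### SM4. Periodic rows and the proof of Proposition 3

**Widths.** Let $\mathcal L$ consist of the numbers
$$L=2jL_k^{(0)}L_k^{(1)}\in[N_k^3,N_k^6],\qquad j\text{ odd},\quad(N_k+1)\nmid j,$$
for all $k$. Since $N_{k+1}^3=N_k^6$ and $L_k^{(\iota)}\le N_k$, the gaps are $O(L^{2/3})$.

In copy $\iota$ the row consists of $n_\iota=L/L_k^{(\iota)}$ level-$k$ cells. This number is even and is not divisible by $W_k$, so the run mode is impossible at level $k$. Put $\eta=\eta_k\le1/(20L)$. Let $h_\iota=\tau_{k+1}^{(\iota)}$ be the duration of a level-$k$ program, which is polynomial in $L$.

**Fault-free evolution.** In one copy, the phase of a surviving history is determined by its first $h_\iota$ rows, and it ends in a stop mode at some level $j\le k$. Call the phase *maximal* if that mode is stop$_{n_\iota}$ at level $k$. There are $Lh_\iota$ maximal phases, all related by translations.

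In a maximal phase, Eq. (S1) shows that one complete period acts as $(1-\eta)Q$, where
$$Q=|p\rangle\langle\chi|\otimes\Pi_{\rm B}.$$
Here $p$ is a probability distribution on control rows. The covector $\chi$ is the indicator of rows that decode to the required addresses, and $\langle\chi|p\rangle=1$. The projector $\Pi_{\rm B}$ imposes the concatenated code and the Bell pairs. It is an average of Pauli strings, so $|Q|\le1$, and $Q^2=Q$.

Consider $u$ consecutive rows. After the first $h_\iota$ of them, a maximal phase completes at least $u/h_\iota-3$ stop periods. Any other phase completes at least twice that number. Each period survives with conditional probability at most $1-\eta$.

Now take both copies. Put
$$\lambda_*=(1-\eta)^{1/h_0+1/h_1},\qquad g=L^2h_0h_1,\qquad\tau=\operatorname{lcm}(L,h_0,h_1).$$
Then $g\ge L\tau$ and $\tau\ge h_0\ge4\pi L$. The survival bounds give, for all $u$,
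$$|\mathsf U^{-u}T_*^u|\le(1-\eta)^{-6}\lambda_*^u.\tag{S5}$$
They also give a polynomial $u_0(L)$ such that, for $u\ge u_0$,
$$\mathsf U^{-u}T_*^u=\lambda_*^u\Big(\sum_{\theta=1}^gK_\theta Q_\theta K'_\theta+K''\Big),\qquad|K_\theta||K'_\theta|\le2,\quad|K''|\le e^{-L^3}.\tag{S6}$$
The sum runs over pairs of maximal phases. Each $Q_\theta$ is the tensor product of the two operators $Q$, the $K_\theta$ and $K'_\theta$ contain the incomplete periods, and $K''$ collects the other phases.

Let $M$ be the rank of $Q_\theta$. Each copy has at least $63mL/64$ logical qubits, of which $1/64$ are paired. Hence $M\ge2^{31mL/16}$.

Any half-chain cut splits at most two cells of each copy, and every other cell lies on the opposite side from its antipode. The two copies together thus have at least $mL/70$ Bell pairs across the cut. Unit vectors in the range of the data projector have $\sigma\le2^{-mL/140}$. This remains true after applying Pauli strings or $\mathsf U$.

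A maximal phase contributes to $\operatorname{tr}T_*^t$ only if it closes on the torus, which requires $L|t$ and $h_\iota|t$. In that case each pair of phases contributes $\lambda_*^tM$. For $t\ge u_0$ we obtain
$$\lambda_*^{-t}\operatorname{tr}T_*^t=gM\,\mathbf 1_{\tau|t}+O(e^{-L^2}).\tag{S7}$$

**Evolution with faults.** A row containing faults equals $\mathsf U$ times an operator with $|\cdot|\le1$. Conjugation by $\mathsf U$ preserves this norm. Apply Eq. (S5) to the at most $|F|+1$ fault-free stretches:
$$|\mathsf U^{-t}\mathcal A(F)|\le\lambda_*^t(1-\eta)^{-8(|F|+1)}\le\lambda_*^te^{(|F|+1)/2L}.\tag{S8}$$

Put $t_0=4L^3u_0$ and let $t\ge t_0$. If $F$ leaves $u_0$ consecutive rows free of faults, apply Eq. (S6) to that stretch. Otherwise $|F|\ge3L^3$, and Eq. (S8) lets us put the whole operator into the remainder. In either case,
$$\mathcal A(F)=\lambda_*^te^{|F|/L}\,\mathsf U^t\Big(\sum_{\theta=1}^gK_\theta Q_\theta K'_\theta+K''\Big),\qquad|K_\theta||K'_\theta|\le4,\quad|K''|\le e^{-L^2}.\tag{S9}$$

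**Conclusion.** Set $\lambda=e^{fL}\lambda_*$. Equations (S3) and (S8) give Eq. (1).

For Eq. (2), insert Eq. (S9) into Eq. (S3) and expand $K_\theta$ and $K'_\theta$ in the basis that defines $|\cdot|$. Each term acts on the data as $\mathsf U^tP\Pi_{\rm B}P'$, where $\Pi_{\rm B}$ now refers to both copies. This operator has the form $\Pi_iV_i$. The coefficients have absolute sum at most $4g\,d^Le^{5L}\le e^{\kappa L}$, and the remainder has operator norm at most $e^{-L^2/2}$.

For Eq. (3), note that $Q_\theta$ has rank one on the control. It follows that $|\operatorname{tr}(\mathsf U^tKQ_\theta K')|\le M|K||K'|$. Equations (S2), (S7) and (S9) then give
$$\big|\operatorname{tr}\hat T^t-gM\,\mathbf 1_{\tau|t}\big|\le O(e^{-L^2})+(e^{\delta Lt}-1)(4gM+1).$$
The right side is $o(M)$ for $t\le2t_1$. This proves Proposition 3, and with it Theorem 1. ∎
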